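\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Weak noise rates of escape and correlation decay for stochastic ray tracing in polygonal billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stochastic boundary integral operators connect deterministic ray tracing with diffuse field models. Their behaviour at a small noise level $\sigma$ is described by an escape rate $\gamma$ and a correlation decay rate $\nu$, which have so far been computed numerically in examples. We determine the weak noise laws of both rates when the noise is the heat kernel on the boundary phase space. For every rational convex polygon and every opening, we prove that $\gamma\ge c\,\sigma^{2/3}/\log^2(1/\sigma)$. The exponent is sharp: $\gamma\le C\sigma^{2/3}$ whenever a periodic orbit avoids the opening, and hence for all small openings. We also prove that $\nu/\sigma^2$ converges to an explicit constant in every rational convex polygon, and diverges in every irrational one.
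\end{abstract}

\noindent\textbf{Rays in a polygonal room or plate are not chaotic, so their long time behaviour is sensitive to small imperfections of the walls. Chappell and Tanner \cite{CT14} modelled such imperfections by a stochastic transfer operator. For a rectangle they computed how fast energy leaks through an opening and how fast the ray field becomes diffuse. This paper proves scaling laws for these two rates in all rational convex polygons. The rates follow different powers of the noise level, and with weak noise the energy always escapes before it becomes diffuse.}

\section{Introduction}

Transfer operators are an established tool for propagating high frequency wave energy along rays \cite{GT09}. The boundary operator of \cite{CT14} adds noise to each reflection, and interpolates between deterministic ray tracing and the uniform redistribution assumed in statistical energy analysis (SEA) \cite{LD95}. It has since been applied to built-up structures and to uncertainty quantification \cite{BC18,CT18}. An SEA treatment requires correlations to decay faster than energy escapes. Both rates were computed for a rectangle in \cite{CT14} and seen to vanish with the noise, but no law was derived for either.

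Other work on noisy billiards leaves this question open. Biswas \cite{Bi00} observed numerically that noise makes escape from a triangle exponential. Altmann, Leit\~ao and Lopes \cite{ALL12} found an escape rate proportional to $\sigma^2$ in a billiard with regular islands. Markarian et al.\ \cite{MR15} proved uniform ergodicity for strictly convex $C^2$ tables. Feres and Zhang \cite{FZ10} related the spectral gap of a single rough wall to a Legendre operator.

Our main result is that the escape rate is $\sigma^{2/3+o(1)}$ in every rational convex polygon with a small opening. The exponent has a simple origin. After $n$ reflections the direction of a ray has diffused by $\sigma n^{1/2}$, and the ray has drifted sideways by $\sigma n^{3/2}$. It therefore leaves a band of periodic orbits after about $\sigma^{-2/3}$ reflections. This scaling is familiar from shear flows \cite{ABN21}, and decay of kinetic equations with localised dissipation is studied in \cite{DHHM22}. The difficulty is to show that nothing traps rays for longer. A beam is split many times by the vertices during this period, and the rays that avoid the opening need not be periodic.

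We handle this with three ingredients. The first is a local estimate for beams that meet no vertex, a discrete relative of the kinetic Poincar\'e inequality of \cite{AAMN24}. The second is a Whitney chain of such beams, as in Jerison's proof of the subelliptic Poincar\'e inequality \cite{Je86}. The third is the nondivergence theorem of Minsky and Weiss \cite{MW02}, which keeps every link of the chain wide enough.

Our second result gives the limit of $\nu/\sigma^2$ for every convex polygon. It uses the principle of \cite{BHN05,CKRZ08} that slow relaxation is caused by eigenfunctions in $H^1$, and we determine all of these for the billiard map. For the flow in the irrational case, Forni and Moll \cite{FM25} excluded nonconstant invariant functions of Sobolev class, and weak mixing was recently proved for triangles \cite{OA26}.

Section \ref{sec:form} defines the operator and gives an energy estimate. Section \ref{sec:res} states the two theorems and proves them in turn. Section \ref{sec:disc} discusses their consequences and limitations.

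\section{Boundary Integral Equation Formulation}\label{sec:form}

\subsection{Deterministic ray tracing in a polygon}

Let $\Omega$ be a convex polygon of diameter $D$, scaled so that its boundary $\Gamma$ has length $2\pi$. It is \emph{rational} if all its angles are rational multiples of $\pi$. The phase space is $Q=\Gamma\times(-1,1)$, with points $X=[s,p]$. Here $s$ is counter-clockwise arc length, $p=\sin\theta$, and $\theta$ is the angle of the outgoing ray to the normal. The billiard map $\varphi$ preserves $dX=ds\,dp$. The Frobenius-Perron operator $\cL\rho=\rho\circ\varphi^{-1}$ is therefore unitary on $L^2(Q)$, whose norm we write $\|\cdot\|$.

We use two elementary properties of $\varphi$.
\begin{itemize}
\item[(P1)] Each flight has length at most $D$, and a trajectory of unit length has a bounded number of reflections.
\item[(P2)] There is $c_0>0$ such that $\cos\theta<c_0$ at $X$ implies $\cos\theta\ge c_0$ at $\varphi(X)$. Indeed, a nearly grazing ray next meets an adjacent edge, at an angle fixed approximately by their common vertex.
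\end{itemize}

Reading $s$ as longitude and $\theta$ as latitude identifies $Q$ with the unit sphere, and $dX$ with its area element. The symbols $\nabla$, $\Div$, $\Delta$ and $H^1(Q)$ refer to this sphere, so that
\[
|\nabla u|^2=|\partial_su|^2/\cos^2\theta+|\partial_\theta u|^2 .
\]

Reflecting the polygon in place of the ray turns each trajectory into a straight line. Describe a line by its direction $\alpha$ and its signed distance $b$ from an origin. Suppose it crosses an edge at signed distance $t$ along the line from its point nearest the origin. Moving the crossing point along the edge gives $db=\pm\cos\theta\,ds$, and rotating the line about that point gives $db=-t\,d\alpha$. Hence, in these \emph{line coordinates},
\begin{equation}\label{line}
dX=db\,d\alpha,\qquad |\nabla u|^2=|\partial_bu|^2+|(\partial_\alpha-t\partial_b)u|^2 .
\end{equation}
Along a trajectory $(b,\alpha)$ stays fixed and only $t$ changes.

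\subsection{Stochastic ray tracing}

\subsubsection{The probability density function}

As in \cite{CT14}, the deterministic image of a ray is replaced by a random point:
\[
\cL_\sigma\rho(X)=\int_Qf_\sigma(X,\varphi(X'))\,\rho(X')\,dX' .
\]
In \cite{CT14}, $f_\sigma$ is a truncated and renormalised Gaussian. That choice does not preserve the uniform density. In the middle of an edge, the image of $\rho=1$ at grazing momentum tends as $\sigma\to0$ to $\int_0^\infty\Phi'/\Phi=\log2$, where $\Phi$ is the normal distribution function.

We take instead the Gaussian of the sphere, that is, its heat kernel:
\begin{equation}\label{op}
\cL_\sigma=\cN\cL,\qquad \cN=\exp(\sigma^2\Delta/2).
\end{equation}
This density is positive and symmetric, and needs no truncation. For small $\sigma$ it displaces the ray sideways and rotates it, each with standard deviation $\sigma$. The operator $\cL_\sigma$ conserves probability and preserves the uniform density. It also retains the interpolation property: it tends strongly to $\cL$ as $\sigma\to0$, and to uniform redistribution over $Q$ as $\sigma\to\infty$.

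\subsubsection{The dissipation in one reflection}

Put $\cD(v)=\|v\|^2-\|\cN v\|^2$.

\begin{lemma}\label{lem:energy}
For $v\in L^2(Q)$ we have $\cN v-v=\Div J$ with $J=\nabla\Delta^{-1}(\cN-I)v$, and
\[
\sigma^2\|\nabla\cN v\|^2\le\cD(v),\qquad \|\cN v-v\|^2\le\cD(v),\qquad \|J\|^2\le\sigma^2\cD(v).
\]
\end{lemma}

\begin{proof}
On spherical harmonics of degree $l$, $\cN$ is multiplication by $e^{-x/2}$ with $x=\sigma^2l(l+1)$. Each of $xe^{-x}$, $(1-e^{-x/2})^2$ and $(1-e^{-x/2})^2/x$ is at most $1-e^{-x}$.
\end{proof}

\section{Results}\label{sec:res}

\subsection{Rate of escape and decay of correlations}

An \emph{opening} is a nonempty open segment $\Gamma_0$ of an edge. Put $H=\Gamma_0\times(-1,1)$. The operator of the open billiard is
\[
\cL^H_\sigma=\cN(1-\one_H)\cL .
\]
The escape rate $\gamma$ is defined by letting $e^{-\gamma}$ be its spectral radius. The correlation decay rate $\nu$ is defined by letting $e^{-\nu}$ be the spectral radius of $\cL_\sigma$ on functions of mean zero.

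Below, $\sigma$ is sufficiently small. We write $A\lesssim B$ for $A\le CB$ with $C$ depending only on $\Omega$ and $\Gamma_0$, and $A\asymp B$ when this holds in both directions.

\begin{theorem}\label{thm:esc}
(a) For every rational convex polygon and every opening,
\[
1/\gamma\ \le\ \|(I-\cL^H_\sigma)^{-1}\|\ \lesssim\ \sigma^{-2/3}\log^2(1/\sigma).
\]
(b) In any convex polygon, if a periodic orbit avoids the closure of $\Gamma_0$, then $\gamma\lesssim\sigma^{2/3}$.
\end{theorem}

Part (a) also bounds the solution of the stationary boundary integral equation $(I-\cL^H_\sigma)\rho=\rho_0$. In a rational polygon, part (b) applies to all sufficiently short openings. A periodic orbit exists by \cite{Ma86}, and a nearby parallel one has a disjoint set of impact points. A short opening must miss one of the two. Thus
\[
\gamma=\sigma^{2/3+o(1)} .
\]

For a rational polygon, let $m\ge3$ be the order of the subgroup of $\mathbb R/2\pi\mathbb Z$ generated by the exterior angles. Put $I_m=(0,\pi/m)$ for even $m$, and $I_m=(-\pi/2m,\pi/2m)$ for odd $m$. Let $\Lambda_m$ be the lowest Dirichlet eigenvalue of
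\begin{equation}\label{SL}
-(y'\cos x)'=\Lambda\,y\cos x\qquad\text{on }I_m .
\end{equation}

\begin{theorem}\label{thm:cor}
Let $\Omega$ be a convex polygon and let $\sigma\to0$. If $\Omega$ is rational, then
\[
\nu/\sigma^2\to\Lambda_m/2,\qquad m^2-\tfrac34\le\Lambda_m\le m^2-\tfrac12 .
\]
If $\Omega$ is irrational, then $\nu/\sigma^2\to\infty$. In both cases $\gamma/\sigma^2\to\infty$ for every opening.
\end{theorem}

For the rectangle of \cite{CT14}, $m=4$, so $\nu/\sigma^2$ has a limit between $7.625$ and $7.75$, whatever the aspect ratio. Theorem \ref{thm:esc}(b) applies to every opening in one of its sides.

\subsection{Rate of escape: trapping near a periodic orbit}

We prove Theorem \ref{thm:esc}(b) by constructing a function that the adjoint operator barely decreases. Near each point of the periodic orbit in $Q$, let $b$ be the signed distance of the impact point from the outgoing periodic ray, and let $\alpha$ be the angle to that ray. Then $\varphi$ acts by
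\[
(b,\alpha)\mapsto-(b+\tau\sin\alpha,\ \alpha),
\]
where the flight length satisfies $\tau\asymp1$. For a small constant $\eta$ put
\[
k=(\eta/\sigma^2)^{1/3},\qquad z=k\alpha,\qquad q=b^2+bz+z^2 .
\]
Fix $d>0$ so small that $\{q\le4d^2\}$ lies in these neighbourhoods and misses $H$. By cutting off $q$, obtain a smooth function $\tilde q$ on $Q$ that equals $q$ on $\{q<2d^2\}$, is at least $2d^2$ elsewhere, and has $|\nabla^2\tilde q|\lesssim k^2$. Let $h=(d^2-\tilde q)_+^2$.

Take $X$ with $x=d^2-q(X)>0$. Let $Y$ have density $f_\sigma(\cdot,\varphi(X))$, and put $\xi=q(X)-\tilde q(Y)$. Then
\begin{equation}\label{sub}
(\cL^H_\sigma)^*h(X)=\mathbb E(x+\xi)_+^2\ \ge\ x^2+2x\,\mathbb E\xi+\mathbb E\xi_+^2 .
\end{equation}
The noise changes the mean of $\tilde q$ by $O(\sigma^2k^2)=O(\eta/k)$, so
\[
\mathbb E\xi=-k^{-1}\big(\tau z(2b+z)+O(\eta)+O(1/k)\big).
\]
At the points where $q=d^2$ and $b+2z=0$, we have $z(2b+z)=-d^2$. Hence there is $\epsilon>0$ such that, for small fixed $\eta$ and large $k$, we have $\mathbb E\xi\ge0$ whenever $x\le\epsilon$ and $|b+2z|\le\epsilon$. There (\ref{sub}) is at least $x^2$.

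If $x>\epsilon$, then (\ref{sub}) is at least $(1-C/k)x^2$, because $\mathbb E\xi\gtrsim-1/k$.

Finally suppose that $|\partial_zq|=|b+2z|>\epsilon$. With probability bounded below, $Y$ is within $2\sigma$ of $\varphi(X)$ and its angle is shifted by at least $\sigma$ in the direction that decreases $q$. In that event $\xi\ge\epsilon k\sigma-O(1/k)$. Since $k\sigma=(\eta/k)^{1/2}$, we get $\mathbb E\xi_+^2\gtrsim1/k$. Then (\ref{sub}) is at least
\[
x^2-Cx/k+c/k\ \ge\ (1-C'/k)x^2 .
\]

Thus $(\cL^H_\sigma)^*h\ge(1-C/k)h$ everywhere. The operator is positive, so its spectral radius is at least $1-C/k$. This gives $\gamma\lesssim\sigma^{2/3}$. \qed

\subsection{Rate of escape: the lower bound}

In this section $\Omega$ is rational, and
\[
K=\sigma^{-2/3},\qquad a=\frac{\one_H}{1+K\cos\theta}.
\]
We deduce Theorem \ref{thm:esc}(a) from the following inequality for the deterministic operator.

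\begin{proposition}\label{prop}
Let $u\in H^1(Q)$ satisfy $u-\cL u=\Div J+g$ with $J,g\in L^2$. Put
\[
\cE=K^{-3}|\nabla u|^2+K^3|J|^2+K\cos\theta\,|g|^2+a|u|^2+|u-\cL u|^2 .
\]
Then $\|u\|^2\lesssim K\log^2K\int_Q\cE\,dX$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:esc}(a)]
Replace the opening by a weak absorber, setting $\cT=\cN(1-a)\cL$. Suppose that $\rho-\cT\rho=h$, and put $v=(1-a)\cL\rho$ and $u=\cN v=\rho-h$. Then
\[
\varepsilon:=\cD(v)+\int_Qa|\cL\rho|^2\,dX\ \le\ \|\rho\|^2-\|u\|^2\ \le\ 2\|\rho\|\,\|h\| .
\]
Moreover
\[
u-\cL u=(\cN v-v)+g,\qquad g=\cL h-a\cL\rho .
\]
Lemma \ref{lem:energy} bounds the first two terms of $\int\cE$ by $\varepsilon$, and gives $\|u-\cL\rho\|^2\lesssim\varepsilon$. Since $a\le1$ and $Ka\cos\theta\le1$, the other three terms are $\lesssim\varepsilon+K\|h\|^2$. The proposition now gives
\[
\|\rho\|^2\lesssim\|h\|^2+K\log^2K\,\big(\|\rho\|\,\|h\|+K\|h\|^2\big),
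\]
and so $\|\rho\|\lesssim K\log^2K\,\|h\|$.

Since $\cT$ is compact, $I-\cT$ is invertible with this bound. The spectral radius of a positive operator belongs to its spectrum, so that of the contraction $\cT$ is less than one. The kernel of $\cL^H_\sigma$ is dominated by that of $\cT$. Comparing Neumann series bounds $\|(I-\cL^H_\sigma)^{-1}\|$. This norm is at least $(1-e^{-\gamma})^{-1}\ge1/\gamma$.
\end{proof}

The proof of Proposition \ref{prop} takes four steps.

\subsubsection{Good directions}

Finitely many reflected copies of $\Omega$ glue to a compact connected translation surface $S$, on which rays are straight lines \cite{MT02}. Let $\Sigma\subset S$ be the set of all vertices, and call the copies of edges \emph{sides}. A \emph{saddle connection} is a straight segment that meets $\Sigma$ exactly at its ends.

A point $y$ on a side and a direction $\omega$ determine a point of $Q$. This correspondence is finite-to-one and takes $\cos\theta\,dy\,d\omega$ to $dX$. We lift all functions by it and put
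\[
\bar\cE(\omega)=\int_{\rm sides}\cE(y,\omega)\cos\theta\,dy,\qquad\text{so that}\qquad \int\bar\cE\,d\omega\lesssim\int_Q\cE\,dX .
\]

Write $(t,b)$ for the components of a vector along and across $\omega$. Let $S_\omega$ be the image of $S$ under $(t,b)\mapsto(t/K,Kb)$. Call $\omega$ \emph{good} if every saddle connection on $S_\omega$ has length at least $\ell_0$.

\begin{lemma}\label{lem:good}
There is $\ell_0>0$, independent of $K$, such that at least half of every arc of directions of length $1/K$ is good.
\end{lemma}

\begin{proof}
Let $h_\tau$ be the shear $(t,b)\mapsto(t,b-\tau t)$. Theorem 6.3 of \cite{MW02} provides $C,\kappa,\varrho_0>0$, depending only on the topology of $(S,\Sigma)$, with the following property. Let $S'$ be a unit area surface of this type, $I$ an interval and $0<\varrho\le\varrho_0$. Suppose each saddle connection has length at least $\varrho$ on $h_\tau S'$ for some $\tau\in I$. Then the proportion of $\tau\in I$ for which $h_\tau S'$ has a saddle connection shorter than $\epsilon$ is at most $C(\epsilon/\varrho)^\kappa$.

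For $0\le\alpha\le1/K$, direct multiplication gives
\[
S_{\omega+\alpha}=\begin{pmatrix}\sec\alpha&K^{-2}\sin\alpha\\0&\cos\alpha\end{pmatrix}h_\tau S_\omega,\qquad\tau=K^2\tan\alpha .
\]
The matrix is close to the identity, and $d\tau/d\alpha$ is nearly constant. A saddle connection of length $\ell$ on $S$ makes an angle at least $1/(2K)$ with one of the two end directions of the arc. On the corresponding surface its length is at least $\ell/3$. After normalising the area, the theorem therefore applies with $\varrho$ independent of $K$.
\end{proof}

Fix a good direction $\omega$. It has three properties.
\begin{itemize}
\item[(G1)] A closed straight loop on $S_\omega\setminus\Sigma$ has length at least $\ell_0$, since it lies in a cylinder bounded by saddle connections.
\item[(G2)] On $S_\omega$, the open discs of radius $\ell_0/2$ about the vertices are embedded and disjoint.
\item[(G3)] Every side has $\cos\theta\gtrsim1/K$. A side is a saddle connection, and its $t$-component on $S_\omega$ is at most $D/K$.
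\end{itemize}

Let $U\subset S$ correspond to the closed discs of radius $\eta\ell_0$ about the vertices of $S_\omega$, where $\eta\le1/4$. By (G2), $S\setminus U$ is connected, and a straight segment of length $\ell$ on $S_\omega$ meets $U$ in length at most $2\eta\ell_0+4\eta\ell$. We fix $\eta$, independently of $K$ and $\omega$, so that at most half of each of the following segments lies in $U$:
\begin{itemize}
\item[(U1)] the middle third of a copy of $\Gamma_0$;
\item[(U2)] any piece of a side with length at least $1/K$ and $\cos\theta\ge c_0/2$.
\end{itemize}
This is possible because their lengths on $S_\omega$ are at least $\ell_0|\Gamma_0|/(3D)$ and $c_0/2$ respectively.

\subsubsection{Transport along a beam}

For $r>0$ put
\[
w_r=r^{3/2},\qquad\delta_r=r^{1/2}/K,\qquad B_r=\{(t,b):|t|<Kr,\ |b|<w_r\}.
\]
The box $B_r$ is the ball of radius $r$ for the subadditive gauge $|(t,b)|_K=\max(|t|/K,|b|^{2/3})$. Say that $x+B_r$ is \emph{free} if every straight segment from $x$ with vector in $B_r$ avoids $\Sigma$. It is then a rectangle immersed in $S$, and it may overlap itself.

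Let $r(x)$ be the largest $r$ for which $x+B_r$ is free. Then $r(x)\lesssim1$, and
\begin{equation}\label{lip}
|r(x+v)-r(x)|\le|v|_K\qquad\text{if }|v|_K<r(x)/2 .
\end{equation}
For $x\notin U$ we have $r(x)\ge r_*=(\eta\ell_0/2K)^{2/3}$.

Fix a power of two $r_0\le r_*/1024$ with $r_0\asymp K^{-2/3}$, and write $w_0,\delta_0$ for $w_{r_0},\delta_{r_0}$. Using (G3), we take $r_0$ so small that $2w_0/\cos\theta$ is less than $|\Gamma_0|/3$ on all sides, and less than $1/K$ where $\cos\theta\ge c_0/2$. Note that
\[
Kw_0\asymp1,\qquad Kr_0\asymp K^{1/3},\qquad\delta_0\asymp K^{-4/3}.
\]

Let $\psi$ be a fixed smooth probability density supported in $(-1,1)^2$. If $r\ge r_0$ and $x+B_{10r}$ is free, define
\[
A_r(x)=\iint u(b,\alpha)\,\psi(b/w_r,\alpha/\delta_r)\,\frac{db\,d\alpha}{w_r\delta_r}.
\]
The line coordinates have origin $x$, and $\alpha$ is measured from $\omega$. The function $u$ is evaluated on the first side met by the ray from $x$ in direction $\omega$, which is the side containing $x$ if there is one. Also put
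\[
\cE_R(\omega)=\delta_R^{-1}\int_{|\alpha|<\delta_R}\bar\cE(\omega+\alpha)\,d\alpha .
\]

\begin{lemma}\label{lem:beam}
Let $x+B_R$ be free and $x_1,x_2\in x+B_{R/100}$. Let $r_1,r_2\in[R/1000,R/100]$ be at least $r_0$. Then
\[
|A_{r_1}(x_1)-A_{r_2}(x_2)|^2\lesssim K\cE_R(\omega).
\]
\end{lemma}

\begin{proof}
Write $w=w_R$, $\delta=\delta_R$ and $T=KR$. Then
\[
w=\delta T,\qquad T/\delta^2=K^3,\qquad T\gg D .
\]
Use line coordinates with origin $x$, and consider the beam $\Pi=\{|b|<w/2,\ |\alpha|<\delta/4\}$. Its lines stay in the box for $|t|\le3T/4$.

The sides appear in the box as disjoint segments of length at most $D$, with no end in its interior. Those meeting $|t|\le3T/4$ therefore join the two long edges of the box. Number consecutively the ones that cross the central line at times $t_k\in[-T/2,T/2]$. Every line of $\Pi$ crosses them in the same order, at times $t_k+O(1)$. By (P1) there are $\lesssim T$ of them, and $\gtrsim T$ in each of the intervals $[-T/2,-T/4]$ and $[T/4,T/2]$. Write $u_k$, $J_k$, $g_k$, $\cE^{(k)}$, $\theta_k$ for the values at crossing $k$, as functions on $\Pi$.

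On $S_\omega$ the box has dimensions $2R\times2Kw$. By (G1), the preimages in the box of any point are $\ell_0$-separated there. So the box covers each point $\lesssim Kw$ times, and consequently
\begin{equation}\label{mult}
\sum_k\int_\Pi\cE^{(k)}\,db\,d\alpha\lesssim Kw\delta\,\cE_R,\qquad
\sum_k\int_\Pi\frac{db\,d\alpha}{\cos\theta_k}\lesssim Kw\delta .
\end{equation}

Call a smooth function $\chi$ with compact support in $\Pi$ \emph{admissible} if
\[
|\partial_b^i\partial_\alpha^j\chi|\lesssim(w\delta)^{-1}w^{-i}\delta^{-j}
\]
for each $i,j$. By (\ref{line}), at every crossing such a function has $|\nabla\chi|\lesssim(w\delta)^{-1}\delta^{-1}$. Since $u_k-u_{k-1}$ is the value of $u-\cL u$ at crossing $k$,
\[
\int_\Pi(u_k-u_{k-1})\chi=\int_\Pi(-J_k\cdot\nabla\chi+g_k\chi).
\]
Sum over $k$ and apply the Cauchy-Schwarz inequality. For any two crossings $i,j$, (\ref{mult}) gives
\begin{equation}\label{transport}
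\Big|\int_\Pi(u_j-u_i)\chi\Big|^2
\lesssim Kw\delta\,\cE_R\left(\frac{T}{K^3w\delta^3}+\frac{Kw\delta}{K(w\delta)^2}\right)
\lesssim K\cE_R .
\end{equation}

Next choose $i$ with $t_i\le-T/4$ and $j$ with $t_j\ge T/4$, each having at most average energy among such crossings. Put $V_k=\partial_\alpha-t_k\partial_b$. By (\ref{line}) we have $|V_ku_k|\lesssim|\nabla u|$ at crossing $k$. For $k=i,j$ and admissible $\chi$, integration by parts gives
\begin{equation}\label{angle}
\Big|\int_\Pi u_k\,\delta V_k\chi\Big|^2\lesssim\frac{\delta^2}{w\delta}\cdot\frac{K^3}{T}\cdot Kw\delta\,\cE_R=K\cE_R .
\end{equation}

Each $A_{r_l}(x_l)$ has the form $\int u_{k_l}\psi_l$ with $\psi_l$ admissible and of integral one. The difference $\psi_1-\psi_2$ has integral zero. Scaling $\Pi$ to a square shows that it equals $w\partial_b\chi_1+\delta\partial_\alpha\chi_2$ with admissible $\chi_1,\chi_2$. Now
\[
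\partial_b=\frac{V_i-V_j}{t_j-t_i},\qquad\partial_\alpha=\frac{t_jV_i-t_iV_j}{t_j-t_i},\qquad t_j-t_i\ge T/2 .
\]
Hence $\psi_1-\psi_2=\delta V_i\chi+\delta V_j\chi'$ with admissible $\chi,\chi'$, and the two summands are themselves admissible. Use (\ref{transport}) to replace $u_{k_1}$ and $u_{k_2}$ by $u_i$, and then to replace $u_i$ by $u_j$ against the second summand. Estimate (\ref{angle}) completes the proof.
\end{proof}

\subsubsection{Chains of beams}

Let $R$ run through the powers of two between $r_0$ and the upper bound for $r(x)$. There are $O(\log K)$ of them. Put
\begin{equation}\label{Z}
Z(\omega)=K\log K\sum_R\cE_R(\omega),\qquad\text{so that}\qquad\int Z\,d\omega\lesssim K\log^2K\int_Q\cE\,dX .
\end{equation}

\begin{lemma}\label{lem:chain}
For good $\omega$ and all $x,x'\in S\setminus U$, we have $|A_{r_0}(x)-A_{r_0}(x')|^2\lesssim Z(\omega)$.
\end{lemma}

\begin{proof}
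We first show that each shell $\{x\notin U:R\le r(x)<2R\}$ is covered by $O(1)$ boxes $x_i+B_{R/1000}$ centred in it.

Each $x$ in the shell is reached from a vertex by a straight segment with vector $v$ satisfying $|v|_K=r(x)$. The directions leaving the vertices fall into a bounded number of quadrants. The possible vectors $v$ are covered by a bounded number of translates of $B_{R/2000}$. Suppose that $x$ and $\tilde x$ have the same quadrant and the same translate, with vectors $v$ and $\tilde v$. The planar triangle with corners $-v$, $0$, $\tilde v-v$ lies in $B_{r(x)}$, apart from the corner $-v$. It is therefore immersed in $S$. Its side from the vertex has vector $\tilde v$ and leaves in the same quadrant, so it ends at $\tilde x$. Thus $\tilde x\in x+B_{R/1000}$, which proves the claim.

These boxes $x_i+B_{R_i/1000}$ form an open cover of the connected set $S\setminus U$. So $x$ and $x'$ are joined by a chain of overlapping boxes, with none repeated. By (\ref{lip}), overlapping boxes have $R_i/R_j\in\{1/2,1,2\}$.

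We apply Lemma \ref{lem:beam} in two ways. With the free box $x_i+B_{R_i}$, it compares $A_{R_i/512}$ at any two points of the $i$th box of the chain. With $R=128r$, it compares $A_r(y)$ and $A_{r/2}(y)$ whenever $2r_0\le r\le r(y)/128$. So we can raise the scale at $x$, follow the chain, and lower the scale at $x'$. Each value of $R$ is used $O(1)$ times, and hence
\[
|A_{r_0}(x)-A_{r_0}(x')|\lesssim\sum_R(K\cE_R)^{1/2}.
\]
The Cauchy-Schwarz inequality gives the result.
\end{proof}

\subsubsection{From good directions to the whole phase space}

Let $y\notin U$ lie on a side. By (G3), $\cos\theta\gg\delta_0$ there. So $A_{r_0}(y)$ is an average of $u$ over that side, with density $\lesssim\cos\theta/(w_0\delta_0)$ supported in the patch
\begin{equation}\label{patch}
|y'-y|<2w_0/\cos\theta,\qquad|\alpha|<\delta_0 .
\end{equation}
On this patch $\cos\theta$ varies by at most a factor of two.

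If $y$ is in the middle third of a copy of $\Gamma_0$, the patch lies over the opening, and $Ka\cos\theta\gtrsim1$ on it. Average over such $y\notin U$. By (U1), Jensen's inequality and Fubini's theorem, one of these points has
\[
|A_{r_0}(y)|^2\lesssim\delta_0^{-1}\int_{|\alpha|<\delta_0}\int_{\rm sides}Ka|u|^2\cos\theta\,dy'\,d\alpha\le K\cE_{r_0}(\omega).
\]
With Lemma \ref{lem:chain}, this yields
\begin{equation}\label{small}
|A_{r_0}(x)|^2\lesssim Z(\omega)\qquad\text{for all good }\omega\text{ and all }x\notin U .
\end{equation}

Cover $Q_0=\{\cos\theta\ge c_0\}$, with bounded overlap, by rectangles $P$ in the $(s,\theta)$ plane. Each lies over a single edge, with $s$-length between $1/K$ and $2/K$ and $\theta$-length $1/K$. Regard $\Omega$ as one of the copies in $S$, so that points of $P$ are pairs $(y,\omega)$. Let $P_g$ consist of those with $\omega$ good and $y\notin U$. By Lemma \ref{lem:good} and (U2), $P_g$ has at least a quarter of the $ds\,d\theta$ measure of $P$.

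Let $P'$ be $P$ enlarged threefold and restricted to the same edge. It contains the patches (\ref{patch}) of all points of $P_g$. Let $\mu$ be the mean of $u$ on $P'$. Jensen's inequality, Fubini's theorem and the Poincar\'e inequality on $P'$ give
\[
\int_{P_g}|A_{r_0}-\mu|^2\lesssim\int_{P'}|u-\mu|^2\lesssim K^{-2}\int_{P'}|\nabla u|^2\le K\int_{P'}\cE .
\]
Together with (\ref{small}), this implies
\[
\int_P|u|^2\lesssim|\mu|^2|P_g|+K\int_{P'}\cE\lesssim\int_PZ+K\int_{P'}\cE .
\]
Summing over $P$ and using (\ref{Z}) gives the bound of Proposition \ref{prop} for $\int_{Q_0}|u|^2$. Finally, (P2) gives
\[
\int_{Q\setminus Q_0}|u|^2\le\int_{Q_0}|\cL u|^2\lesssim\int_{Q_0}|u|^2+\|u-\cL u\|^2 .
\]
This proves Proposition \ref{prop}, and with it Theorem \ref{thm:esc}. \qed

\subsection{Decay of correlations}

\subsubsection{The slow modes}

\begin{lemma}\label{lem:modes}
Let $f\in H^1(Q)$ be nonzero, with $\cL f=\lambda f$. Then $f$ depends only on $\theta$. If $\Omega$ is irrational, $f$ is constant. If $\Omega$ is rational, then $\lambda=\pm1$, and the eigenfunctions in $H^1(Q)$ are exactly those of the form
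\[
f=F(\pi/2-\theta),\qquad F(\beta+2\pi/m)=F(\beta),\qquad F(-\beta)=\lambda F(\beta).
\]
\end{lemma}

\begin{proof}
We have $|\lambda|=1$ and $f=\lambda^nf\circ\varphi^n$. Let $t_n(X)$ be the length of the first $n$ flights. Using (\ref{line}) with the origin at the initial point, we find almost everywhere
\[
t_n|\partial_bf|\le|\nabla f|+|\nabla f|\circ\varphi^n .
\]
The right side has norm at most $2\|\nabla f\|$, while $t_n\to\infty$ uniformly by (P1). Hence $\partial_sf=0$, and $f=f(\theta)$.

Let $n_j$ be the direction of the inward normal of edge $j$. A chord of direction $\omega$ leaves edge $i$ at angle $n_i-\omega$, and is reflected from edge $j$ at angle $\pi+\omega-n_j$. Thus
\begin{equation}\label{chord}
f(n_i-\omega)=\lambda f(\pi+\omega-n_j).
\end{equation}
Sweep a chord of generic direction $\omega$ across $\Omega$. It visits every edge, and only one of its ends changes edge at a time. So all the quantities (\ref{chord}) have a common value $G(\omega)$. For every edge $j$ it follows that
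\[
G(n_j-x)=\begin{cases}f(x),&|x|<\pi/2,\\ \lambda f(\pi-x),&|x-\pi|<\pi/2.\end{cases}
\]
The right side, which we call $\tilde f(x)$, does not depend on $j$. It is therefore invariant under translation by the differences $n_i-n_j$, and so by the exterior angles. In the irrational case these generate a dense subgroup, and $\tilde f$ is constant.

In the rational case $\tilde f$ has period $2\pi/m$. The relation $\tilde f(x)=\lambda\tilde f(\pi-x)$ holds on an interval of length $\pi$, hence everywhere. This forces $\lambda^2=1$ and gives the stated form.

Conversely, the values of $\beta=\pi/2-\theta$ at the two ends of a chord add up to $n_j-n_i$, which is a multiple of $2\pi/m$. So every $F$ of the stated form satisfies (\ref{chord}).
\end{proof}

In the rational case we now minimise, over eigenfunctions of mean zero,
\[
\frac{\|\nabla f\|^2}{\|f\|^2}=\frac{\int_0^\pi|F'|^2\sin\beta\,d\beta}{\int_0^\pi|F|^2\sin\beta\,d\beta}.
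\]
Fold both integrals onto $0<x<\pi/m$. The weight becomes the sum of $\sin\beta$ over $\beta\in(0,\pi)$ with $\beta\equiv\pm x$ modulo $2\pi/m$. This sum is proportional to $\cos(x-\pi/m)$ for even $m$, and to $\cos(x-\pi/2m)$ for odd $m$. After a shift or reflection we obtain (\ref{SL}), with Dirichlet conditions for $\lambda=-1$ and Neumann conditions for $\lambda=1$.

The derivative of a nonconstant Neumann eigenfunction solves the Dirichlet problem with the added potential $\sec^2x$. Its eigenvalue is therefore at least $\Lambda_m+1$. So the minimum is $\Lambda_m$, and it is attained with $\lambda=-1$.

The substitution $y=z/\sqrt{\cos x}$ turns (\ref{SL}) into
\[
-z''-\left(\tfrac12+\tfrac14\tan^2x\right)z=\Lambda z .
\]
The interval $I_m$ has length $\pi/m$ and lies in $|x|\le\pi/4$. This gives the bounds on $\Lambda_m$ in Theorem \ref{thm:cor}.

\subsubsection{The weak noise limit}

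Suppose that $\nu/\sigma^2\to\kappa<\infty$ along a sequence $\sigma\to0$. Take $\rho$ of mean zero and norm one with $\cN\cL\rho=\lambda\rho$ and $|\lambda|=e^{-\nu}$. Then $\cD(\cL\rho)=1-e^{-2\nu}$. Lemma \ref{lem:energy} gives
\[
\limsup\|\nabla\rho\|^2\le2\kappa,\qquad\|\cL\rho-\lambda\rho\|\to0 .
\]
By Rellich's theorem, a subsequence converges in $L^2$ to an eigenfunction $f\in H^1(Q)$ of $\cL$. It has mean zero, norm one and $\|\nabla f\|^2\le2\kappa$. This is impossible for irrational $\Omega$. For rational $\Omega$ it gives $\kappa\ge\Lambda_m/2$.

If $\gamma/\sigma^2$ were bounded along a sequence, the same argument would apply to a leading eigenfunction of $\cL^H_\sigma$. The limit would be a nonzero $H^1$ eigenfunction of $\cL$ vanishing on $H$. No function of $\theta$ alone has this property, so $\gamma/\sigma^2\to\infty$.

It remains to find, for rational $\Omega$, an eigenvalue of $\cL_\sigma$ that attains the bound. Let $W=\{f\in H^1(Q):\cL f=-f\}$. For $h\in L^2(Q)$, define $f=\mathcal R_0h\in W$ by
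\begin{equation}\label{weak}
\langle f,\chi\rangle+\tfrac12\langle\nabla f,\nabla\chi\rangle=\langle h,\chi\rangle\qquad\text{for all }\chi\in W .
\end{equation}
The operator $\mathcal R_0$ is compact and self-adjoint, with largest eigenvalue $(1+\Lambda_m/2)^{-1}$. We claim that
\[
\mathcal R_\sigma=\sigma^2\big((1+\sigma^2)I+\cL_\sigma\big)^{-1}\longrightarrow\mathcal R_0\quad\text{in norm}.
\]
Since $\mathcal R_0$ is compact, it suffices to show that $\rho=\mathcal R_\sigma h_\sigma\to\mathcal R_0h$ whenever $\|h_\sigma\|\le1$ and $h_\sigma\rightharpoonup h$.

We have $\|\rho\|\le1$ and $\rho+\cN\cL\rho=\sigma^2(h_\sigma-\rho)$, so $\cD(\cL\rho)\lesssim\sigma^2$. By Lemma \ref{lem:energy} and Rellich's theorem, $\rho$ converges along a subsequence to some $f\in W$. Write $\cN\cL\rho-\cL\rho=\Div J$ as in that lemma. For $\chi\in W$ we have $\langle\cL\rho,\chi\rangle=-\langle\rho,\chi\rangle$, and hence
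\[
\langle\rho,\chi\rangle-\sigma^{-2}\langle J,\nabla\chi\rangle=\langle h_\sigma,\chi\rangle .
\]
The field $\sigma^{-2}J$ is bounded in $L^2$. Its component in each spherical harmonic degree converges to that of $\frac12\nabla\cL f=-\frac12\nabla f$. So $f$ satisfies (\ref{weak}), which proves the claim.

Isolated eigenvalues persist under perturbations that are small in norm. Thus $\mathcal R_\sigma$ has a spectral value tending to $(1+\Lambda_m/2)^{-1}$, and $\cL_\sigma$ has an eigenvalue
\[
-1+\tfrac12\Lambda_m\sigma^2+o(\sigma^2).
\]
Its eigenfunction has mean zero, because $\cL_\sigma$ preserves integrals. Hence $\limsup\nu/\sigma^2\le\Lambda_m/2$, and Theorem \ref{thm:cor} follows. \qed

\section{Discussion and conclusions}\label{sec:disc}

The two rates that were computed for one rectangle in \cite{CT14} have been shown to obey general weak noise laws. In every rational convex polygon, the correlation decay rate is asymptotic to $\Lambda_m\sigma^2/2$, and the escape rate through a small opening is $\sigma^{2/3}$ up to a factor $\log^2(1/\sigma)$. For every fixed opening it follows that
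\[
\gamma/\nu\ \gtrsim\ \sigma^{-4/3}/\log^2(1/\sigma)\ \longrightarrow\ \infty .
\]
The condition $\nu\gg\gamma$ needed for SEA therefore fails in all rational convex polygons once the noise is weak enough.

The results concern the heat kernel (\ref{op}). We have not proved them for the truncated Gaussian of \cite{CT14}, which has different variances at oblique incidence and a non-uniform equilibrium. The proof of Theorem \ref{thm:esc}(a) uses only that the noise is a compact positive contraction satisfying the estimates of Lemma \ref{lem:energy} up to constants. It therefore also covers $\Div(M\nabla)$ in place of $\Delta$, for any smooth symmetric positive definite field $M$ on the sphere. This allows unequal noise in position and direction, and noise that varies over phase space.

Two questions remain open. The logarithmic factor comes from adding the contributions of different scales in Lemma \ref{lem:chain}, and we expect that it can be removed. For irrational polygons we have shown that both rates are much larger than $\sigma^2$, but their exponents are not determined. Extending Theorem \ref{thm:esc}(a) to them would require a replacement for the compact surface $S$ and for Lemma \ref{lem:good}.

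\end{document}
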